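\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,tikz-cd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Example}[Definition]{Example}

\newcommand{\E}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\ifp}{\mathrm{i}_{\fp}}
\newcommand{\pfp}{\mathrm{pr}_{\fp}}
\newcommand{\Poly}{\mathbf{Poly}}
\newcommand{\blackqed}{\hfill$\blacksquare$}
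\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\tr}{tr}

\title{Finite polynomial cohomology with coefficients\\ via Coleman primitives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent\textbf{Abstract.}
We give a short proof of the main results of Huang--Wu on finite polynomial cohomology with coefficients: the fundamental exact sequence, Poincar\'e duality, the pushforward and the Abel--Jacobi formula. The usual construction of cup products is replaced by an elementary lifting lemma, and the only duality theorem used is Serre's. We also determine when the last term of the fundamental sequence may be written as a step of the Hodge filtration.\par}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the two main theorems of T.-H. Huang and J.-F. Wu on \emph{finite polynomial cohomology with coefficients}, \cite[Theorems 1.2.1 and 1.2.2]{HW}. We first recall the construction and the existing proofs. We then state the results and describe the argument, and we close the introduction with remarks on the hypotheses and on the origin of the ideas.

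\subsection{The work of Besser and of Huang--Wu}\label{subsection: review}

Let $K$ be a finite extension of $\mathbb{Q}_p$ whose residue field has $q$ elements. Let $X$ be a proper smooth $\OK$-scheme of pure relative dimension $d$, with special fibre $X_0$. Let $\E$ be a \emph{coefficient} on $X$, that is, a filtered $F$-isocrystal (\S\ref{subsection: coefficients}). The complex
\[
 C=R\Gamma_{\rig}(X_0/K,\E)\simeq R\Gamma_{\dR}(X,\E)
\]
carries a $K$-linear Frobenius $\phi$ and a Hodge filtration $F^\bullet$. Write $\Poly_m$ for the monoid of polynomials in $1+T\mathbb{Q}[T]$ whose complex roots all have absolute value $q^{m/2}$. Having fixed an integer $w$, one sets
\begin{equation}\label{eq: definition}
\begin{aligned}
 R\Gamma_{\syn,P}(X,\E,n)&:=\Cone\Big(C\xrightarrow{(P(\phi),\,\mathrm{can})}C\oplus C/F^nC\Big)[-1],\\
 H^i_{\fp}(X,\E,n)&:=\varinjlim_{P\in\Poly_{i+w}}H^i_{\syn,P}(X,\E,n).
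\end{aligned}
\end{equation}
The transition map from $P$ to $PQ$ is $Q(\phi)$ on the second copy of $C$ and the identity elsewhere. For the dual $\E^\vee$ one uses $-w$ in place of $w$.

For the trivial coefficient this definition is due to A. Besser \cite{Besser}. In general it is that of \cite[Definition 4.1.10 and \S4.3]{HW}. It is phrased there with Hyodo--Kato cohomology, which is rigid cohomology here since the log structure is trivial.

We call $\E$ \emph{pure of weight $w$ on $X$} if, for every $j$, some member of $\Poly_{j+w}$ kills $H^j_{\dR}(X,\E)$. Huang--Wu develop finite polynomial cohomology for \emph{$F$-unipotent} coefficients, meaning iterated extensions of the trivial $F$-isocrystal. These are pure of weight $0$, and $w=0$ is understood for them. Other pure coefficients appear in \cite[\S6]{HW}.

The main step in the known proofs is the cup product. In \cite{Besser}, and in the generalisation by Besser--Loeffler--Zerbes \cite{BLZ}, one forms the polynomial $P*Q$ whose roots are the products of the roots of $P$ and $Q$, and chooses a relation
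\begin{equation}\label{eq: relation}
 (P*Q)(T_1T_2)=A(T_1,T_2)P(T_1)+B(T_1,T_2)Q(T_2).
\end{equation}
From it one writes down a pairing of cones. One then checks that the choice matters only up to homotopy, and that the pairing and a suitably normalised trace are compatible with changing $P$ and $Q$. Huang--Wu also pair the cones for $P$ and $Q$ into the cone for $P*Q$. They build the pushforward on each term of the cone, using Poincar\'e duality for Hyodo--Kato cohomology. More recently, Andreatta--Bertolini--Seveso--Venerucci \cite{ABSV} have developed syntomic polynomial cohomology with coefficients for semistable schemes, with products, traces and Gysin maps for divisors.

\subsection{An overview of the results and the proof}

Our first theorem is \cite[Theorem 1.2.1]{HW}, with the hypotheses made explicit (see \S\ref{subsection: remarks}). As usual, $F^nH^i_{\dR}$ denotes the image of $H^i(F^nR\Gamma_{\dR})\to H^i_{\dR}$.

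\begin{Theorem}[Corollary \ref{Corollary: sequence}, Corollary \ref{Corollary: pairing} and Corollary \ref{Corollary: pushforward}]\label{Theorem: A}
Let $\E$ be a coefficient on $X$ and let $i,j,n\in\mathbb{Z}$.
\begin{enumerate}
\item[(i)] If $\E$ is pure of weight $w$ on $X$, there is a natural exact sequence
\[
 0\to\frac{H^{i-1}_{\dR}(X,\E)}{F^nH^{i-1}_{\dR}(X,\E)}\xrightarrow{\ifp}H^i_{\fp}(X,\E,n)\xrightarrow{\pfp}H^i\big(F^nR\Gamma_{\dR}(X,\E)\big)\to0.
\]
It remains exact with $F^nH^i_{\dR}(X,\E)$ as its last term if and only if the map $H^i(F^nR\Gamma_{\dR}(X,\E))\to H^i_{\dR}(X,\E)$ is injective.
\item[(ii)] If $\E$ is pure of weight $w$ on $X$, the cup product gives a perfect pairing
\[
 \langle\cdot,\cdot\rangle_{\fp}:H^i_{\fp}(X,\E,n)\times H^{2d+1-i}_{\fp}(X,\E^\vee,d+1-n)\to K,
\]
compatible with the de Rham pairing through $\ifp$ and $\pfp$.
\item[(iii)] For every $\E$ and every smooth closed subscheme $\iota:Z\hookrightarrow X$ of pure codimension $r$, there is a natural map
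\[
 \iota_*:H^j_{\fp}(Z,\E,n)\to H^{j+2r}_{\fp}(X,\E,n+r),
\]
compatible with the de Rham Gysin map. If $\E$ is pure of weight $w$ on $X$ and on $Z$, then $\iota_*$ is adjoint to $\iota^*$ for the pairings in (ii).
\end{enumerate}
\end{Theorem}

Now normalise the filtration so that $\Fil^0\E=\E$, as in \cite[\S5.2]{HW}. The group of cycles with coefficients is
\[
 A^r(X,\E):=\bigoplus_Z H^0_{\dR}(Z,\E),
\]
where $\iota_Z:Z\hookrightarrow X$ runs over the irreducible smooth closed subschemes of codimension $r$. Let $A^r(X,\E)_0$ consist of the $\theta=(\theta_Z)_Z$ whose class $\sum_Z\iota_{Z,*}\theta_Z\in H^{2r}_{\dR}(X,\E)$ is zero. Case (a) of the next theorem is \cite[Theorems 1.2.2 and 5.2.3]{HW}.

\begin{Theorem}[Theorem \ref{Theorem: AJ}]\label{Theorem: B}
Suppose that $\Fil^0\E=\E$ and that one of the following holds:
\begin{enumerate}
\item[(a)] $\E$ is $F$-unipotent;
\item[(b)] $\E$ is pure of weight $w$ on $X$ and on each $Z$, and $H^{2r}(F^rR\Gamma_{\dR}(X,\E))\to H^{2r}_{\dR}(X,\E)$ is injective.
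\end{enumerate}
Then the finite polynomial cycle class induces a map
\[
 \AJ_{\fp}:A^r(X,\E)_0\to\big(F^{d-r+1}H^{2d-2r+1}_{\dR}(X,\E^\vee)\big)^\vee,
\]
and for every $\omega\in F^{d-r+1}H^{2d-2r+1}_{\dR}(X,\E^\vee)$ and every lift $\widetilde\omega\in H^{2d-2r+1}_{\fp}(X,\E^\vee,d-r+1)$ of $\omega$,
\[
 \AJ_{\fp}(\theta)(\omega)=\sum_Z\Big(\int_Z\omega\Big)(\theta_Z),\qquad\text{where }\Big(\int_Z\omega\Big)(\theta_Z):=\langle\theta_Z,\iota_Z^*\widetilde\omega\rangle_{\fp}.
\]
\end{Theorem}

The proof rests on the following observation. Frobenius does not act on $H^i_{\fp}$, since it does not preserve the Hodge filtration. However, $H^i_{\fp}$ is a subquotient of a module $\Col^i$ of \emph{Coleman primitives}, which does not involve the filtration and on which Frobenius does act. An element $f$ of $\Col^i$ is a cocycle $\delta f$ together with a primitive in a localisation of $C$. In particular, each cochain $a$ of degree $i-1$ gives an element $[a]$. A product of primitives should satisfy
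\[
 \delta(f*f')=\delta f\cup\delta f',\qquad [a]*f'=[a\cup\delta f'],\qquad f*[b]=(-1)^i[\delta f\cup b].
\]
Lemma \ref{Lemma: lifting} shows that exactly one Frobenius-equivariant product does so. Thus there is no relation \eqref{eq: relation} to choose, and there are no homotopies or transition maps to check. The last two rules are precisely what is needed to deduce duality from Serre duality by the five lemma. The pushforward and the Abel--Jacobi formula then follow by transposition.

\subsection{Some further remarks}\label{subsection: remarks}

\paragraph{The hypotheses.} Theorem \ref{Theorem: A} differs from the wording of \cite[Theorem 1.2.1]{HW} in two places, and both changes are necessary.

First, purity is not mentioned in that statement, although it is assumed in the proofs of (i) and (ii) in \cite[\S4.3]{HW}. Both assertions fail without it (Example \ref{Example: purity}).

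Second, the last term in (i) is written there as $F^nH^i_{\dR}$. This relies on \cite[Remark 4.1.4]{HW}, according to which the Hodge--de Rham spectral sequence of a unipotent coefficient always degenerates. Example \ref{Example: filtration} shows that this remark, and the sequence in that form, can fail for an $F$-unipotent coefficient on $\mathbb{P}^1$. (In \cite[\S3]{ABSV}, degeneration is stated as a hypothesis.) For pure coefficients, part (i) gives the sequence of \cite{HW} in every case where it is exact. We use no degeneration hypothesis in parts (ii) and (iii), or in Theorem \ref{Theorem: B}(a).

\paragraph{Earlier ideas.} Deducing duality from exact sequences, defining the pushforward as a transpose, and obtaining the Abel--Jacobi formula by adjunction all go back to \cite{Besser}. Lemma \ref{Lemma: lifting} is an abstract form of the way R. Coleman, following B. Dwork, singles out an integral by means of Frobenius (\cite{Col85}, \cite[\S10]{Col94}). The three rules for $*$, and the pair of exact sequences in Lemma \ref{Lemma: sequences}, imitate the theory of differential characters \cite{CS}, whose product also has an axiomatic characterisation \cite{SS}. Our contribution is to construct the product by Coleman's device, and to obtain from it a duality for arbitrary coefficients (Theorem \ref{Theorem: duality}).

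\paragraph{Scope.} Both theorems concern good reduction. We do not revisit the semistable constructions of \cite{HW} or its applications to Shimura curves.

\subsection*{Structure of the paper}
The geometric input is collected in \S\ref{section: geometry}. The product is constructed in \S\ref{section: primitives}, which is pure algebra. We prove Theorem \ref{Theorem: A} in \S\ref{section: fp} and Theorem \ref{Theorem: B} in \S\ref{section: AJ}.

\subsection*{Conventions and notations}
\begin{itemize}
\item We put $R=K[T]$ and write $\phi$ for the action of $T$ on an $R$-module. Tensor products of $R$-modules are taken over $K$, with $T$ acting as $\phi\otimes\phi$. Differentials are denoted by $\partial$.
\item Let $W_m\subset\overline K$ be the set of algebraic numbers all of whose complex conjugates have absolute value $q^{m/2}$, and let $V_m=\overline K\smallsetminus W_m$. The $W_m$ are pairwise disjoint, and $W_aV_b\subset V_{a+b}$.
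\item The letter $\Sigma$ denotes a $\mathrm{Gal}(\overline K/K)$-stable subset of $\overline K$, and $L_\Sigma$ denotes localisation at the nonzero polynomials of $R$ with all roots in $\Sigma$. If $H$ is an $R$-module of finite dimension over $K$, then $H_\Sigma$ is the largest summand on which the eigenvalues of $\phi$ lie in $\Sigma$. Thus $L_\Sigma H=H/H_\Sigma$.
\item `Smooth' means smooth over $\OK$. De Rham cohomology is that of the generic fibre. Restrictions of $\E$ to subschemes are again written $\E$.
\end{itemize}

\section{Preliminaries: Geometry}\label{section: geometry}

The material of this section is standard. We fix the coefficients in \S\ref{subsection: coefficients}, put Frobenius and the filtration on a single complex in \S\ref{subsection: model}, and record two consequences in \S\ref{subsection: de Rham}.

\subsection{Coefficients}\label{subsection: coefficients}

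\begin{Definition}
A \textbf{coefficient} on $X$ is a convergent $F$-isocrystal $\E$ on $X_0/K$, for the $q$-power Frobenius, together with a finite descending filtration $\Fil^\bullet$ by subbundles of its realisation on the rigid generic fibre, such that $\nabla\Fil^a\subset\Fil^{a-1}\otimes\Omega^1$. We set
\[
 F^n(\E\otimes\Omega^\bullet):=\Fil^{n-\bullet}\E\otimes\Omega^\bullet,\qquad \Fil^{1-a}\E^\vee:=(\Fil^a\E)^\perp.
\]
The filtration is \textbf{trivial} if $\Fil^0\E=\E$ and $\Fil^1\E=0$. The trivial $F$-isocrystal $\sO$ is given the trivial filtration.
\end{Definition}

Since $X_0$ is proper, convergent and overconvergent isocrystals coincide. A syntomic coefficient in the sense of \cite{HW} gives a coefficient on iterating its Frobenius and extending scalars to $K$.

We use the following classical results.
\begin{enumerate}
\item[(G1)] Rigid cohomology of a proper scheme with coefficients in a convergent isocrystal is computed by the \v{C}ech--de Rham complex of tubes, for any finite open cover with closed embeddings into smooth formal schemes. A morphism between two such embeddings of the same scheme induces an isomorphism on the de Rham cohomology of the tubes (\cite[\S1]{Berthelot}, \cite[Chapters 6--8]{LS}).
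\item[(G2)] The tube of a closed subscheme of the special fibre of an affine formal scheme is quasi-Stein, so coherent sheaves on it have no higher cohomology \cite{Kiehl}.
\item[(G3)] Proper smooth $K$-schemes satisfy rigid GAGA and Serre duality, and their Hodge--de Rham spectral sequence with trivial coefficient degenerates at $E_1$ \cite{DI}. In particular there is a trace $\tr:H^{2d}_{\dR}(X)=H^d(X_K,\Omega^d)\to K$.
\item[(G4)] For $X$ proper and smooth, the eigenvalues of $\phi$ on $H^j_{\dR}(X)$ lie in $W_j$ (\cite{KM} in the projective case, \cite{CLS} in general).
\end{enumerate}

\subsection{A cochain model}\label{subsection: model}

Complexes of the following kind are also used in \cite[\S4]{ABSV}.

\begin{Proposition}\label{Proposition: model}
For all coefficients $\E$ and all smooth closed subschemes $Z\subset X$, including $X$ itself, there are complexes of $R$-modules $C(Z,\E)$ with $K$-subcomplexes $F^nC(Z,\E)$ such that:
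\begin{enumerate}
\item[(i)] $C(Z,\E)$ represents $R\Gamma_{\rig}(Z_0/K,\E)$ with its Frobenius, and the comparison map to $R\Gamma_{\dR}(Z,\E)$ is a filtered quasi-isomorphism;
\item[(ii)] the restriction $C(X,\E)\to C(Z,\E)$ and the cup product $C(Z,\E)\otimes C(Z,\E^\vee)\to C(Z,\sO)$ are $R$-linear filtered maps of complexes.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose a finite ordered affine cover $(\mathfrak U_\lambda)$ of the formal completion of $X$, and an $\OK$-linear lift of the $q$-power Frobenius on each $\mathfrak U_\lambda$. For a nonempty set $I$ of indices, let $\mathfrak Z_I$ be the part of the formal completion of $Z$ lying in $\bigcap_{\lambda\in I}\mathfrak U_\lambda$. It embeds diagonally as a closed formal subscheme of $\prod_{\lambda\in I}\mathfrak U_\lambda$. Let $\mathcal T_I$ be the tube of its special fibre in this product. The generic fibre $\mathcal Z_I$ is a closed analytic subspace of $\mathcal T_I$. Restriction gives a map of \v{C}ech--de Rham complexes
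\[
 \rho:\ C(Z,\E):=\mathrm{Tot}\prod_I\Gamma(\mathcal T_I,\E\otimes\Omega^\bullet)\longrightarrow D(Z,\E):=\mathrm{Tot}\prod_I\Gamma(\mathcal Z_I,\E\otimes\Omega^\bullet).
\]
By (G1) and (G2), these complexes compute rigid and de Rham cohomology, and $\rho$ is a surjective quasi-isomorphism. The products of the Frobenius lifts define $\phi$ on $C(Z,\E)$, and $D(Z,\E)$ has the Hodge filtration. Put $F^nC:=\rho^{-1}(F^nD)$. Since $\ker\rho$ is acyclic, $F^nC\to F^nD$ is a quasi-isomorphism. This proves (i).

The projections $\mathcal T_J\to\mathcal T_I$ for $I\subset J$, and the inclusions of the tubes for $Z$ into those for $X$, commute with the Frobenius lifts and with the diagonal embeddings. So restriction and the \v{C}ech cup product commute with $\phi$ and $\rho$. Both are filtered on $D$, hence on $C$.
\end{proof}

\begin{Remark}
The construction for $Z$ uses only an affine cover of $Z$ with closed embeddings into smooth affine formal schemes carrying Frobenius lifts. The complex for the union of two such families projects to the complex for each, by an $R$-linear, multiplicative, filtered quasi-isomorphism. Everything below is natural for such maps. Hence the groups and pairings attached to $Z$ depend neither on these choices nor on the ambient $X$.\blackqed
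\end{Remark}

\subsection{De Rham duality and weights}\label{subsection: de Rham}

\begin{Lemma}\label{Lemma: de Rham duality}
Let $C=C(X,\E)$ and $C'=C(X,\E^\vee)$. Cup product and trace give perfect pairings $\langle\cdot,\cdot\rangle_{\dR}$ of finite-dimensional spaces between
\begin{enumerate}
\item[(i)] $H^j(F^nC)$ and $H^{2d-j}(C'/F^{d+1-n}C')$;
\item[(ii)] $H^j(C)/F^nH^j(C)$ and $F^{d+1-n}H^{2d-j}(C')$;
\item[(iii)] $H^j(C)/H^j(C)_{W_m}$ and $H^{2d-j}(C')_{V_{2d-m}}$, for every $m\in\mathbb{Z}$.
\end{enumerate}
In particular, if $\E$ is pure of weight $w$ on $X$, then $\E^\vee$ is pure of weight $-w$ on $X$.
\end{Lemma}

\begin{proof}
The spaces in (i) are hypercohomology groups of the complexes of vector bundles
\[
 \mathscr A=\Fil^{n-\bullet}\E\otimes\Omega^\bullet,\qquad \mathscr B=(\E^\vee/\Fil^{d+1-n-\bullet}\E^\vee)\otimes\Omega^\bullet.
\]
As $F^{d+1}\Omega^\bullet=0$, the wedge product pairs $\mathscr A$ and $\mathscr B$ into $\Omega^\bullet$. By the definition of the dual filtration, it identifies $\mathscr B^{d-a}$ with $(\mathscr A^a)^\vee\otimes\Omega^d$. It also pairs $\mathscr A^{\geq a}$ with $\mathscr B/\mathscr B^{>d-a}$. These pairings are perfect on hypercohomology by descending induction on $a$, using Serre duality and the five lemma. The case $a=0$ is (i).

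Taking $n\ll0$, we see that $H:=H^j(C)$ and $H':=H^{2d-j}(C')$ are dual. By (i), the annihilator of $F^nH$ is the kernel of $H'\to H^{2d-j}(C'/F^{d+1-n}C')$, which is $F^{d+1-n}H'$. This is (ii).

Finally, $H=H_{W_m}\oplus H_{V_m}$ and $H'=H'_{W_{2d-m}}\oplus H'_{V_{2d-m}}$. The eigenvalues of $\phi$ on $H_{W_m}\otimes H'_{V_{2d-m}}$ and on $H_{V_m}\otimes H'_{W_{2d-m}}$ lie in $V_{2d}$. By (G4), both spaces map to zero in $H^{2d}_{\dR}(X)$. This gives (iii), and the last assertion is the case $m=j+w$.
\end{proof}

\begin{Lemma}\label{Lemma: unipotent}
An $F$-unipotent coefficient $\E$ is pure of weight $0$ on every smooth closed $Z\subset X$. If its filtration is trivial, all the maps $H^j(F^nC(X,\E))\to H^j_{\dR}(X,\E)$ are injective.
\end{Lemma}

\begin{proof}
Write $0\to\E_1\to\E\to\sO\to0$ with $\E_1$ an $F$-unipotent $F$-isocrystal. Purity follows from (G4) and the long exact sequence, by induction on the rank. The connecting map $H^0_{\dR}(X)\to H^1_{\dR}(X,\E_1)$ goes from weight $0$ to weight $1$, so it vanishes. Hence $1$ lifts to a horizontal section of $\E$. By induction, $(\E,\nabla)$ is a direct sum of trivial connections, and (G3) gives the second assertion.
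\end{proof}

\section{Coleman primitives and their product}\label{section: primitives}

In this section, $C$, $C'$ and $C''$ are complexes of $R$-modules whose cohomology groups have finite dimension over $K$. We write $H^j=H^j(C)$.

\subsection{Definitions and two exact sequences}

\begin{Definition}
Let $G\subset C$ be a $K$-subcomplex, not necessarily stable under $\phi$. We denote by $\HH^i_\Sigma(C,G)$ the $i$-th cohomology group of the mapping fibre of $G\to L_\Sigma C$, that is, of the complex
\[
 G^\bullet\oplus L_\Sigma C^{\bullet-1},\qquad \partial(\omega,g)=(\partial\omega,\ \omega-\partial g).
\]
\end{Definition}

\begin{Lemma}\label{Lemma: sequences}
The formulae $\ifp(a)=(\partial a,a)$ and $\pfp(\omega,g)=\omega$ give exact sequences
\begin{gather}
 H^{i-1}(G)\to H^{i-1}/H^{i-1}_\Sigma\xrightarrow{\ifp}\HH^i_\Sigma(C,G)\xrightarrow{\pfp}H^i(G)\to H^i/H^i_\Sigma,\tag{A}\label{eq: A}\\
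 H^{i-1}_\Sigma\to H^{i-1}(C/G)\xrightarrow{\ifp}\HH^i_\Sigma(C,G)\xrightarrow{\pfp}H^i_\Sigma\to H^i(C/G).\tag{B}\label{eq: B}
\end{gather}
\end{Lemma}

\begin{proof}
Localisation is exact, so \eqref{eq: A} is the long exact sequence of the mapping fibre. For $G=C$ it shows that $\HH^i_\Sigma(C,C)=H^i_\Sigma$. The complex for $(C,G)$ is a subcomplex of the one for $(C,C)$, with quotient $C/G$. The resulting long exact sequence is \eqref{eq: B}.
\end{proof}

\begin{Definition}
The $R$-module of \textbf{Coleman primitives} of degree $i$ is $\Col^i_\Sigma(C):=\HH^i_\Sigma(C,C^{\geq i})$. Its elements are the pairs $f=(\omega,g)$, where $\omega\in C^i$ is a cocycle and $g\in L_\Sigma C^{i-1}/\partial L_\Sigma C^{i-2}$ satisfies $\partial g=\omega$ in $L_\Sigma C^i$. We write $\delta f:=\omega$, and $[a]:=(\partial a,a)$ for $a\in C^{i-1}$.
\end{Definition}

For $G=C^{\geq i}$, the sequences \eqref{eq: A} and \eqref{eq: B} say the following.
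\begin{enumerate}
\item[(P1)] The map $\delta$ sends $\Col^i_\Sigma(C)$ onto the cocycles whose class lies in $H^i_\Sigma$. Its kernel is $H^{i-1}/H^{i-1}_\Sigma$.
\item[(P2)] We have $\Col^i_\Sigma(C)/[C^{i-1}]=H^i_\Sigma$. Moreover, $[a]=0$ if and only if $a$ is a cocycle whose class lies in $H^{i-1}_\Sigma$.
\end{enumerate}
For arbitrary $G$, the definitions give
\begin{equation}\label{eq: subquotient}
 \HH^i_\Sigma(C,G)=\{f\in\Col^i_\Sigma(C):\delta f\in G^i\}\big/[G^{i-1}].
\end{equation}

\subsection{The product}

\begin{Lemma}\label{Lemma: lifting}
Consider a commutative square of $R$-modules
\[
\begin{tikzcd}
 N\arrow[r,"\alpha"]\arrow[d,hook]&U\arrow[d,two heads,"\delta"]\\
 M\arrow[r,"\beta"']\arrow[ru,dashed,"\gamma"]&Y.
\end{tikzcd}
\]
If some $P\in R$ kills $M/N$ and acts bijectively on $\ker\delta$, there is a unique $R$-linear map $\gamma$ making both triangles commute.
\end{Lemma}

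\begin{proof}
Let $x\in M$. Multiplication by $P$ maps the fibre of $\delta$ over $\beta(x)$ bijectively to the fibre over $\beta(Px)$, which contains $\alpha(Px)$. So exactly one element $\gamma(x)$ satisfies
\[
 \delta\gamma(x)=\beta(x),\qquad P\gamma(x)=\alpha(Px).
\]
These equations are necessary. The uniqueness of their solution shows that $\gamma$ is $R$-linear and extends $\alpha$.
\end{proof}

\begin{Proposition}\label{Proposition: product}
Let $\cup:C\otimes C'\to C''$ be an $R$-linear map of complexes, and suppose that $\Sigma\Sigma'\subset\Sigma''$. There is a unique $R$-linear map
\[
 *:\Col^i_\Sigma(C)\otimes\Col^j_{\Sigma'}(C')\to\Col^{i+j}_{\Sigma''}(C'')
\]
such that
\begin{equation}\label{eq: rules}
 \delta(f*f')=\delta f\cup\delta f',\qquad [a]*f'=[a\cup\delta f'],\qquad f*[b]=(-1)^i[\delta f\cup b].
\end{equation}
If $G,G',G''$ are $K$-subcomplexes and $\cup$ sends $G\otimes G'$ into $G''$, then $*$ induces a map
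\[
 \HH^i_\Sigma(C,G)\otimes\HH^j_{\Sigma'}(C',G')\to\HH^{i+j}_{\Sigma''}(C'',G'').
\]
\end{Proposition}

\begin{proof}
Let $M$ be the source of the desired map, let $U$ be its target, and let $Y=\delta U$. Put
\[
 N:=[C^{i-1}]\otimes\Col^j_{\Sigma'}(C')+\Col^i_\Sigma(C)\otimes[C'^{\,j-1}]\subset M.
\]
Eigenvalues multiply in a tensor product, so $\cup$ sends $H^\bullet(C)_\Sigma\otimes H^\bullet(C')_{\Sigma'}$ into $H^\bullet(C'')_{\Sigma''}$. By (P1), the first rule in \eqref{eq: rules} therefore defines a map $\beta:M\to Y$.

By the same observation and (P2), $[a]=0$ implies $[a\cup\delta f']=0$, and $[b]=0$ implies $[\delta f\cup b]=0$. So the other two rules define maps on the two summands of $N$. The summands intersect in $[C^{i-1}]\otimes[C'^{\,j-1}]$. The two maps agree there, because
\[
 a\cup\partial b-(-1)^i\,\partial a\cup b=(-1)^{i-1}\partial(a\cup b).
\]
We obtain an $R$-linear map $\alpha:N\to U$, and $\delta\alpha=\beta|_N$ by the Leibniz rule.

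By (P2), $M/N=H^i(C)_\Sigma\otimes H^j(C')_{\Sigma'}$. The characteristic polynomial $P$ of $\phi$ on this space has its roots in $\Sigma''$, so it acts bijectively on $\ker(\delta:U\to Y)$ by (P1). Lemma \ref{Lemma: lifting} now gives the existence and uniqueness of $*$. The last assertion follows from \eqref{eq: subquotient} and \eqref{eq: rules}.
\end{proof}

\section{Finite polynomial cohomology with coefficients}\label{section: fp}

We now apply \S\ref{section: primitives} to the complexes of Proposition \ref{Proposition: model}, and write
\[
 \HH^i_\Sigma(X,\E,n):=\HH^i_\Sigma\big(C(X,\E),F^nC(X,\E)\big).
\]
Restriction to a smooth closed subscheme induces maps $\iota^*$ on these groups, commuting with $\ifp$ and $\pfp$. No purity is assumed until \S\ref{subsection: pure}.

\subsection{Comparison with the original definition}

\begin{Lemma}\label{Lemma: comparison}
There is a natural isomorphism $H^i_{\fp}(X,\E,n)\cong\HH^i_{W_{i+w}}(X,\E,n)$.
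\end{Lemma}

\begin{proof}
Put $C=C(X,\E)$ and $m=i+w$. The mapping fibre of $P(\phi):F^nC\to C$ is a subcomplex of $R\Gamma_{\syn,P}(X,\E,n)$, compatibly with the transition maps. The quotient is the mapping fibre of the identity of $C/F^nC$, which is acyclic. The maps $(\omega,u)\mapsto(\omega,u/P)$ identify the direct limit of these subcomplexes with the mapping fibre of $F^nC\to\Poly_m^{-1}C$. Every nonzero polynomial in $R$ with roots in $W_m$ divides a member of $\Poly_m$, so $\Poly_m^{-1}C=L_{W_m}C$. Filtered direct limits are exact, and the lemma follows.
\end{proof}

\begin{Remark}\label{Remark: same product}
Under this isomorphism, $*$ is the usual cup product. Indeed, let $f=(\omega,u/P)$ and $f'=(\omega',u'/Q)$ come from cocycles at levels $P$ and $Q$, so that $Pf=[u]$ and $Qf'=[u']$. Apply \eqref{eq: relation} to $f\otimes f'$, with $T_1$ and $T_2$ acting on the two factors. By \eqref{eq: rules},
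\[
 (P*Q)(\phi)(f*f')=\Big[{\cup}\big(A\cdot(u\otimes\omega')+(-1)^iB\cdot(\omega\otimes u')\big)\Big].
\]
This is Besser's formula; compare \cite[\S2.4]{BLZ}.\blackqed
\end{Remark}

\subsection{Duality and pushforward maps}

The complex $F^{d+1}C(X,\sO)$ is acyclic. Also $H^{2d+1}_{\dR}(X)=0$, and $H^{2d}_{\dR}(X)_{V_{2d}}=0$ by (G4). So \eqref{eq: B} shows that
\[
 \ifp:H^{2d}_{\dR}(X)\to\HH^{2d+1}_{V_{2d}}(X,\sO,d+1)
\]
is an isomorphism. Let $m\in\mathbb{Z}$ and $i+i'=2d+1$. Since $W_mV_{2d-m}\subset V_{2d}$, Proposition \ref{Proposition: product} gives a pairing
\begin{equation}\label{eq: pairing}
 \HH^i_{W_m}(X,\E,n)\times\HH^{i'}_{V_{2d-m}}(X,\E^\vee,d+1-n)\to K,\qquad\langle x,y\rangle_{\fp}:=\tr\big(\ifp^{-1}(x*y)\big).
\end{equation}

\begin{Theorem}\label{Theorem: duality}
Let $\E$ be any coefficient. Put $C=C(X,\E)$, $C'=C(X,\E^\vee)$, $G=F^nC$ and $G'=F^{d+1-n}C'$. The pairing \eqref{eq: pairing} is a perfect pairing of finite-dimensional spaces. For $a\in H^{i-1}(C)$ and $b\in H^{i'-1}(C'/G')$, it satisfies
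\begin{equation}\label{eq: compatibility}
 \langle\ifp(a),y\rangle_{\fp}=\langle a,\pfp(y)\rangle_{\dR},\qquad\langle x,\ifp(b)\rangle_{\fp}=(-1)^i\langle\pfp(x),b\rangle_{\dR}.
\end{equation}
\end{Theorem}

\begin{proof}
The formulae \eqref{eq: compatibility} are the last two rules in \eqref{eq: rules}, and \eqref{eq: A} shows that the spaces are finite-dimensional. Write $W=W_m$ and $V=V_{2d-m}$. The pairings map the sequence \eqref{eq: A} for $(C,G)$ to the dual of the sequence \eqref{eq: B} for $(C',G')$:
\[
\begin{tikzcd}[column sep=tiny]
 H^{i-1}(G)\arrow[r]\arrow[d]&\dfrac{H^{i-1}(C)}{H^{i-1}(C)_W}\arrow[r]\arrow[d]&\HH^i_W(C,G)\arrow[r]\arrow[d]&H^i(G)\arrow[r]\arrow[d]&\dfrac{H^i(C)}{H^i(C)_W}\arrow[d]\\
 H^{i'}(C'/G')^\vee\arrow[r]&(H^{i'}(C')_V)^\vee\arrow[r]&\HH^{i'}_V(C',G')^\vee\arrow[r]&H^{i'-1}(C'/G')^\vee\arrow[r]&(H^{i'-1}(C')_V)^\vee.
\end{tikzcd}
\]
The outer squares commute by naturality of the de Rham pairing, and the inner squares commute up to sign by \eqref{eq: compatibility}. The four outer vertical maps are isomorphisms by Lemma \ref{Lemma: de Rham duality}(i) and (iii). By the five lemma, so is the middle one.
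\end{proof}

Recall that the de Rham Gysin map $\iota_*$ is the transpose of $\iota^*$ for $\langle\cdot,\cdot\rangle_{\dR}$.

\begin{Corollary}\label{Corollary: pushforward}
Let $\E$ be any coefficient, and let $\iota:Z\hookrightarrow X$ be a smooth closed subscheme of pure codimension $r$. There is a unique map
\[
 \iota_*:H^j_{\fp}(Z,\E,n)\to H^{j+2r}_{\fp}(X,\E,n+r)
\]
with $\langle\iota_*x,y\rangle_{\fp}=\langle x,\iota^*y\rangle_{\fp}$ for the pairings \eqref{eq: pairing}. It is compatible with the de Rham Gysin map: $\iota_*\ifp=\ifp\iota_*$ and $\pfp\iota_*=\iota_*\pfp$.
\end{Corollary}

\begin{proof}
Put $e=d-r$ and $V=V_{2e-j-w}$. By Lemma \ref{Lemma: comparison} and Theorem \ref{Theorem: duality}, the source and the target are dual to
\[
 \HH^{2e+1-j}_V(Z,\E^\vee,e+1-n)\qquad\text{and}\qquad\HH^{2e+1-j}_V(X,\E^\vee,e+1-n)
\]
respectively. Define $\iota_*$ as the transpose of $\iota^*$. For de Rham classes $a$ and $b$, the formulae \eqref{eq: compatibility} give
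\begin{align*}
 \langle\iota_*\ifp(a),y\rangle_{\fp}&=\langle a,\iota^*\pfp(y)\rangle_{\dR}=\langle\ifp(\iota_*a),y\rangle_{\fp},\\
 \langle\pfp(\iota_*x),b\rangle_{\dR}&=(-1)^j\langle x,\ifp(\iota^*b)\rangle_{\fp}=\langle\iota_*\pfp(x),b\rangle_{\dR}.
\end{align*}
Both compatibilities follow, since the pairings are perfect.
\end{proof}

\subsection{Pure coefficients}\label{subsection: pure}

\begin{Corollary}\label{Corollary: sequence}
Suppose that $\E$ is pure of weight $w$ on $X$. Then the sequence
\[
 0\to H^{i-1}_{\dR}(X,\E)/F^nH^{i-1}_{\dR}(X,\E)\xrightarrow{\ifp}H^i_{\fp}(X,\E,n)\xrightarrow{\pfp}H^i(F^nC(X,\E))\to0
\]
is exact. Its last term may be replaced by $F^nH^i_{\dR}(X,\E)$ if and only if it injects into $H^i_{\dR}(X,\E)$.
\end{Corollary}

\begin{proof}
For $\Sigma=W_{i+w}$ we have $H^{i-1}_\Sigma=0$ and $H^i_\Sigma=H^i$, so the sequence is \eqref{eq: A}. Composing the surjection $\pfp$ with the surjection onto $F^nH^i_{\dR}(X,\E)$ leaves its kernel unchanged exactly when the second map is injective.
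\end{proof}

\begin{Corollary}\label{Corollary: pairing}
Suppose that $\E$ is pure of weight $w$ on $X$, and let $i+i'=2d+1$. Then \eqref{eq: pairing} induces a perfect pairing
\[
 H^i_{\fp}(X,\E,n)\times H^{i'}_{\fp}(X,\E^\vee,d+1-n)\to K
\]
satisfying \eqref{eq: compatibility}. If $\E$ is also pure of weight $w$ on $Z$, then $\iota_*$ and $\iota^*$ are adjoint for these pairings.
\end{Corollary}

\begin{proof}
Take $m=i+w$, so that $2d-m=i'-1-w$. By Lemma \ref{Lemma: de Rham duality}, $\E^\vee$ is pure of weight $-w$. Hence each of the two sets $W_{i'-w}\subset V_{2d-m}$ contains all the eigenvalues of $\phi$ on $H^{i'}_{\dR}(X,\E^\vee)$, and none of those on $H^{i'-1}_{\dR}(X,\E^\vee)$. By \eqref{eq: A} and the five lemma, further localisation gives an isomorphism
\[
 H^{i'}_{\fp}(X,\E^\vee,d+1-n)\xrightarrow{\sim}\HH^{i'}_{V_{2d-m}}(X,\E^\vee,d+1-n).
\]
It commutes with $\ifp$, $\pfp$ and $\iota^*$. Now apply Theorem \ref{Theorem: duality} and Corollary \ref{Corollary: pushforward}.
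\end{proof}

By Remark \ref{Remark: same product}, this is the cup product pairing, so Theorem \ref{Theorem: A} is proved. Adjointness to $\iota^*$ determines $\iota_*$, and it is the property of the pushforward used in the proof of \cite[Theorem 5.2.3]{HW}.

We end the section with the two examples announced in \S\ref{subsection: remarks}. Both are syntomic coefficients in the sense of \cite{HW}.

\begin{Example}\label{Example: purity}
Let $X=\operatorname{Spec}\OK$ and $\E=K^2$, with $\phi=\mathrm{diag}(1,q)$ and the trivial filtration. By \eqref{eq: A},
\[
 H^0_{\fp}(X,\E,0)=\E_{W_w},\qquad H^1_{\fp}(X,\E^\vee,1)=\E^\vee/(\E^\vee)_{W_{1-w}}.
\]
For even $w$, the first space has dimension at most $1$ and the second has dimension $2$. For odd $w$, the first is zero and the second is not. So the two are never dual, and the first never surjects onto $F^0H^0_{\dR}(X,\E)=K^2$.\blackqed
\end{Example}

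\begin{Example}\label{Example: filtration}
Let $X=\mathbb{P}^1$, with homogeneous coordinates $s,t$. Give the trivial $F$-isocrystal $\E=\sO^{\oplus2}$ the filtration
\[
 \Fil^0\E=\E,\qquad\Fil^1\E=\ker\big(\sO^{\oplus2}\xrightarrow{(s^2,t^2)}\sO(2)\big),\qquad\Fil^2\E=0.
\]
Griffiths transversality is automatic, and $(\E\otimes\Omega^\bullet)/F^1$ is $\sO(2)$ in degree $0$. Since $H^1_{\dR}(X,\E)=0$, the sequence \eqref{eq: B} gives $H^1_{\fp}(X,\E,1)\cong H^0(\mathbb{P}^1_K,\sO(2))$, which has dimension $3$. But $H^0_{\dR}(X,\E)$ has dimension $2$. So $H^1_{\fp}(X,\E,1)$ is not an extension of $F^1H^1_{\dR}$ by $H^0_{\dR}/F^1H^0_{\dR}$.\blackqed
\end{Example}

\section{The Abel--Jacobi map}\label{section: AJ}

Throughout this section, $\E$ satisfies the hypotheses of Theorem \ref{Theorem: B}, and $e=d-r$. In both cases $\E$ is pure of the same weight on $X$ and on each $Z$; in case (a) this is Lemma \ref{Lemma: unipotent}.

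\subsection{Cycle classes}

Since $\Fil^0\E=\E$, Corollary \ref{Corollary: sequence} identifies $H^0_{\fp}(Z,\E,0)$ with $H^0_{\dR}(Z,\E)$. The \textbf{\textit{finite polynomial cycle class}} of $\theta\in A^r(X,\E)$ is
\[
 \eta_{\fp}(\theta):=\sum_Z\iota_{Z,*}\theta_Z\in H^{2r}_{\fp}(X,\E,r).
\]
By Corollary \ref{Corollary: pushforward}, its image in $H^{2r}_{\dR}(X,\E)$ is the de Rham class of $\theta$. So $A^r(X,\E)_0$ is the group of null-homologous cycles of \cite[Definition 5.2.2]{HW}.

\begin{Lemma}\label{Lemma: null-homologous}
If $\theta\in A^r(X,\E)_0$, then $\eta_{\fp}(\theta)=\ifp(\xi_\theta)$ for a unique $\xi_\theta\in H^{2r-1}_{\dR}(X,\E)/F^rH^{2r-1}_{\dR}(X,\E)$.
\end{Lemma}

\begin{proof}
Corollary \ref{Corollary: sequence} gives uniqueness, and also existence in case (b).

In case (a), let $\E_0$ be the same $F$-isocrystal with the trivial filtration. It has the same null-homologous cycles as $\E$, and it satisfies (b) by Lemma \ref{Lemma: unipotent}. As $\Fil^0\E=\E$, the identity maps $\E_0\to\E$ and $\E^\vee\to\E_0^\vee$ preserve the filtrations. Let $v$ and $v'$ be the induced maps on finite polynomial cohomology. They are adjoint, because the product of primitives does not involve the filtration. Since $v'$ commutes with $\iota_Z^*$, the map $v$ commutes with $\iota_{Z,*}$. So $v$ carries the cycle class of $\theta$ for $\E_0$ to its cycle class for $\E$. The former lies in the image of $\ifp$, and $v$ commutes with $\ifp$. Hence so does the latter.
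\end{proof}

\subsection{The integration formula}

By Lemma \ref{Lemma: de Rham duality}(ii), we have
\[
 H^{2r-1}_{\dR}(X,\E)/F^rH^{2r-1}_{\dR}(X,\E)\cong\big(F^{e+1}H^{2e+1}_{\dR}(X,\E^\vee)\big)^\vee.
\]
We define $\AJ_{\fp}(\theta)$ to be the image of $\xi_\theta$ under this isomorphism.

\begin{Theorem}\label{Theorem: AJ}
Let $\theta\in A^r(X,\E)_0$ and $\omega\in F^{e+1}H^{2e+1}_{\dR}(X,\E^\vee)$. Then $\omega$ has a lift $\widetilde\omega\in H^{2e+1}_{\fp}(X,\E^\vee,e+1)$, and every such lift satisfies
\[
 \AJ_{\fp}(\theta)(\omega)=\sum_Z\langle\theta_Z,\iota_Z^*\widetilde\omega\rangle_{\fp}=\sum_Z\Big(\int_Z\omega\Big)(\theta_Z).
\]
\end{Theorem}

\begin{proof}
Lifts exist by Corollary \ref{Corollary: sequence}, applied to $\E^\vee$. Using \eqref{eq: compatibility}, Lemma \ref{Lemma: null-homologous} and Corollary \ref{Corollary: pairing} in turn, we get
\[
 \langle\xi_\theta,\omega\rangle_{\dR}=\langle\ifp(\xi_\theta),\widetilde\omega\rangle_{\fp}=\sum_Z\langle\iota_{Z,*}\theta_Z,\widetilde\omega\rangle_{\fp}=\sum_Z\langle\theta_Z,\iota_Z^*\widetilde\omega\rangle_{\fp}.\qedhere
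\]
\end{proof}

\begin{Remark}
The integrals can be computed on cochains. Represent $\widetilde\omega$ by $(\omega,u/P)$, where $\omega\in F^{e+1}C(X,\E^\vee)$ is a cocycle, $P\in\Poly_{2e+1-w}$ and $\partial u=P(\phi)\omega$. The complex $F^{e+1}C(Z,\E^\vee)$ has no cohomology above degree $2e$, so it contains a cochain $h$ with $\partial h=\iota_Z^*\omega$. Subtracting $[h]$ from $\iota_Z^*\widetilde\omega$ shows that $\iota_Z^*\widetilde\omega=\ifp(s_Z)$, where
\[
 s_Z=P(\phi)^{-1}\big(\text{class of }\iota_Z^*u-P(\phi)h\big)\in H^{2e}_{\dR}(Z,\E^\vee).
\]
By \eqref{eq: compatibility}, $(\int_Z\omega)(\theta_Z)=\tr(\theta_Z\cup s_Z)$. Pairing $\iota_Z^*\widetilde\omega$ and $\theta_Z$ in the opposite order, as in \cite{HW}, gives the same value.\blackqed
\end{Remark}

\end{document}
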